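\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\Pf}{\mathop{\rm Pf}}
\begin{document}

\title{Three-Loop Radiative-Recoil Corrections to Hyperfine Splitting
of Second and Third Order in the Mass Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The contribution to hyperfine splitting in muonium of the two-photon
exchange diagrams with one radiative photon on each fermion line is
known analytically only to first order in the electron-muon mass ratio.
We derive for it a Mellin representation that is exact in the masses
and whose poles generate the expansion in $m/M$. The next two terms, of
orders $\alpha(Z^2\alpha)(Z\alpha)(m/M)^2\widetilde E_F$ and
$\alpha(Z^2\alpha)(Z\alpha)(m/M)^3\widetilde E_F$, are calculated
analytically, with all logarithms and constants.
\end{abstract}

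\maketitle

\section{Introduction}

Two-photon exchange corrections to hyperfine splitting in muonium
depend on the mass ratio through powers of $\rho=m/M$ and of
$L=\ln(M/m)$ (see the review \cite{review}). With the Fermi energy
$\widetilde E_F=(8/3)(Z\alpha)^4m_r^3/(mM)$, where $m_r$ is the reduced
mass, the skeleton diagrams give \cite{skel}
\begin{equation}\label{skel}
\Delta E=-\frac{3\rho L}{1-\rho^2}\,\frac{Z\alpha}{\pi}\widetilde E_F .
\end{equation}
At two loops several terms of the expansion are known. One radiative
photon on the electron line gives \cite{bcm}
\begin{align}\label{twoloop}
\Delta E={}&\frac{\alpha(Z\alpha)}{\pi^2}\widetilde E_F
\Bigl\{\pi^2\bigl(\ell-\tfrac{13}4\bigr)
+\rho\bigl(\tfrac{15}4L+6\zeta_3+3\pi^2\ell+\tfrac{\pi^2}2+\tfrac{17}8\bigr)
-\rho^2\pi^2\bigl(6\ell+\tfrac32\bigr)\nonumber\\
&+\rho^3\bigl(\tfrac{61}{12}L^2+\tfrac{1037}{72}L+\tfrac92\zeta_3
+3\pi^2\ell+\tfrac{133}{72}\pi^2+\tfrac{5521}{288}\bigr)+\dots\Bigr\},
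\end{align}
where $\ell=\ln2$ and $\zeta_k=\zeta(k)$. For one radiative photon on
the muon line the second order term is
$-(17/12)(Z^2\alpha)(Z\alpha)\rho^2\widetilde E_F$ \cite{egs98}.

Less is known about the gauge invariant set of three-loop diagrams with
one radiative photon on each line. We write its contribution as
\begin{equation}\label{def}
\Delta E=\frac{\alpha(Z^2\alpha)(Z\alpha)}{\pi^3}\widetilde E_F\,I(\rho),
\qquad I=I_0+\rho I_1+\rho^2I_2+\rho^3I_3+\dots
\end{equation}
The nonrecoil term is $I_0=(\pi^2/2)(\ell-13/4)$. Eides, Grotch, and
Shelyuto \cite{egs04} calculated the first recoil term,
\begin{equation}\label{first}
I_1=-\frac{15}8\zeta_3+\frac{15\pi^2}4\ell+\frac{37\pi^2}{24}-\frac{147}{32}.
\end{equation}
This is the corrected form given in \cite{es15}; the original paper has
$27\pi^2/16$ in place of $37\pi^2/24$. Eides and Shelyuto \cite{es15}
wrote $I(\rho)$ as a six-dimensional integral and found numerically
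$I(1)=-4.739\,55(40)$. The recent numerical calculation of Adkins {\it
et al.} \cite{adkins} covers all mass ratios but concerns another set
of diagrams, with both radiative photons on one line. To our knowledge
no coefficient in \eq{def} beyond $I_1$ has been calculated.

Below we obtain $I_2$ and $I_3$ in closed form. A new difficulty arises
at these orders. In the calculation of $I_1$ one of the two fermion
factors can always be replaced by a rational function, either its
anomalous moment term or its leading ultraviolet asymptotics. Starting
with $I_2$, the branch cuts of both factors contribute together. We
expand the factors in four-dimensional partial waves and find the
Mellin transform of each wave. This gives a representation of $I(\rho)$
for any mass ratio, \eq{exact}, in which each recoil term is a residue.

The general tools are not new. Dispersion relations have long been used
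for hydrogen hyperfine splitting \cite{iddings}. Our partial waves are
spin-dependent Nachtmann moments \cite{nachtmann}, and the Mellin
technique follows its use for the muon anomaly in \cite{friot}.

\section{Spectral Representation for the Fermion Factor}

We start from eqs.~(17)--(20), (34), and (35) of \cite{es15}. With
$c=\cos\theta$ and the quadratic form written as a sum of squares,
\begin{equation}\label{start}
I=\frac{mM}{4\pi}\int_0^\infty dq^2\int_0^\pi d\theta\sin^2\theta\,
\bigl[2T^{(e)}T^{(\mu)}+c^2U^{(e)}U^{(\mu)}\bigr],
\end{equation}
where $T=L_{\rm I}-c^2L_{\rm II}$ and $U=L_{\rm I}-L_{\rm II}$. The
form factors $L_{\rm I,II}$ include the anomalous magnetic moment. The
linear infrared divergence of \eq{start} belongs to a lower order in
$Z\alpha$ and is dropped.

In each factor we set the mass of the respective lepton to one and
write $t=q^2$, $\nu=iqc$, $d=t+2\nu$, $s=1-d$. Then $L_{\rm I}$ is the
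part of $f$ even in $\nu$, and $\nu L_{\rm II}$ is the odd part of $g$,
where
\begin{align}\label{fg}
f&=\frac2d+\int_0^1dx\int_0^xdy\left[\frac{c_1(t+\nu^2)+c_2t^2}{D^3}
+\frac{2c_4\nu-c_3t}{D^2}\right],\nonumber\\
g&=\frac td-t\int_0^1dx\int_0^xdy\left[\frac{c_5+2c_6\nu}{D^2}
+\frac{c_7}D\right],\qquad
D=t+2\nu\frac{1-x}{1-y}+\frac{x^2}{y(1-y)} .
\end{align}
The coefficients are \cite{egs04,es15}
\begin{align*}
y(1-y)^3c_1&=16[(1-x)(x-3y)-2y\ln x],\\
y(1-y)^3c_2&=4[-(1-x)(x-y-2y^2/x)+2(x-4y+4y^2/x)\ln x],\\
y(1-y)^2c_3&=1-6x-2x^2-(y/x)(26-6y/x-37x-2x^2+12xy+16\ln x),\\
y(1-y)^2c_4&=2x-4x^2-5y+7xy,\qquad y(1-y)^2c_5=6x-3x^2-8y+2xy,\\
(1-y)^2c_6&=-(1-x)^2(x-y)/x^2,\qquad c_7=2(1-x)/x .
\end{align*}

The functions $f$ and $g$ are analytic in $\nu$ outside the ray
$d\le0$, and they vanish at infinity. (The terms with $c_1$ and $c_4$
tend to opposite constants.) They therefore obey unsubtracted
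dispersion relations, $f(\nu)=\int d\nu'\bar f(-\nu')/(\nu'+\nu)$. In
this convention the density of $1/d$ is $\delta(d)$ and that of
$-(\ln d)/d$ is $\Pf(1/d)$, the $\epsilon^0$ term of
$-(-d)^{\epsilon-1}\theta(-d)$. A factor $\theta(-d)$ is understood in
all ordinary densities.

Put $y=xu$, $R=1-2\nu u-tu^2$, and $P=1+tu(1-u)$. Then
$u(1-y)D=ud+xR$, and the $x$ integral is a rational function plus a
multiple of $\ln[P/(ud)]$. The coefficient of the logarithm gives, for
$d<0$,
\begin{align*}
\bar f={}&\int_0^1du\Bigl[-\frac{4t(t+4)u(1-u)}{dR^2}
+\frac{(6t+4\nu)u-(25t+2\nu)u^2}{R^2}\\
&+\frac{(16\nu^2+8t\nu-16t)u^2+(48t-20t\nu-8\nu^2)u^3
-(32t^2+48t\nu)u^4}{R^3}\Bigr],\\
\bar g={}&-t\int_0^1du\Bigl[\frac{8u(1-u)}{R^2}
+\frac{4u^2(2-u)\,d}{R^3}\Bigr].
\end{align*}
These integrals are derivatives of $\Lambda=\int_0^1du/R$. Let
$X=\partial_t\Lambda$ and $Y=\nu\Lambda+\frac12\ln s$. They satisfy
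\begin{gather}
2(t+\nu^2)X=\frac{1-\nu}s-\Lambda,\qquad
\partial_\nu\Lambda=2\nu X+\frac1s,\nonumber\\
\partial_\nu Y=-2tX,\qquad
\partial_\nu(t\Lambda+\nu Y)=Y+\frac ts .\label{ident}
\end{gather}
With $S=(1-\nu)\Lambda-1$ and $V=d/s-d(1-2\nu)X$ we obtain
\begin{equation}\label{dens}
\bar f+\frac\nu t\bar g=-\frac{8S}d+V,\qquad
\nu\bar f-\bar g=\frac{4tS}d-2\nu V-\Lambda d+\frac{(1-\nu)d}{s^2}.
\end{equation}
These densities are combinations of the one-loop spin structure
functions of a massive fermion, studied earlier in \cite{sf}.

It remains to find the terms concentrated at $d=0$. Define
\[
B=\int_0^1\frac{du}P,\qquad h=\int_0^1\frac{du}P\ln\frac Pu .
\]
At $d\to0$ the rational terms of $f$, including $2/d$, tend to
$[(3t+14)B-12]/d$. The logarithmic term is integrated by parts with
$\partial_u[(1-2u)/P]=2/P-(t+4)/P^2$. Altogether
\begin{equation}\label{pole}
f\to\frac{-4(t+2)(h-B\ln d)-8\ln d+(5t+14)B-4}d,\qquad g\to\frac{tB}d .
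\end{equation}

Only two combinations of the densities are needed below. By
eqs.~(\ref{ident})--(\ref{pole}) they equal, as distributions,
\begin{align}
\partial_\nu(\bar f+\nu\bar g/t)+\bar g/t&=\partial_\nu F,\nonumber\\
2\bar f+\partial_\nu(\nu\bar f-\bar g)&=2F+\partial_\nu(\nu F-{\cal G}),
\label{curl}
\end{align}
where
\begin{align}
F&=-8\Bigl[\Bigl(1+\frac t2\Bigr)\Lambda-1\Bigr]\Pf\frac1d
+2\Lambda-\frac{3Y}t
+\Bigl[\Bigl(\frac{9t}2+14\Bigr)B-4-4(t+2)h\Bigr]\delta(d),\nonumber\\
{\cal G}&=(t-4)\Lambda+4-\frac{9\nu Y}t-\frac{(1-\nu)d}{s^2}
+\frac{t(t+4)}4B\,\delta(d).\label{FG}
\end{align}
The skeleton factor, $f=1/d$ and $g=0$, corresponds to $F=\delta(d)$
and ${\cal G}=0$.

\section{Partial Waves and Exact Dependence on the Mass Ratio}

The bracket in \eq{start} is the scalar product of two vector fields on
the three-sphere. We expand these fields in gradient and
divergence-free harmonics. In terms of the Gegenbauer polynomial
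$C=C^{(2)}_{n-2}(c)$, $n\ge2$, the harmonics of the required parity are
\[
(T,cU)=\begin{cases}
\bigl(C,\;cC-(1-c^2)C'\bigr),&n\text{ even},\\
\bigl(cC-\tfrac12(1-c^2)C',\;C\bigr),&n\text{ odd}.
\end{cases}
\]
Their squared norms are $\pi(n^2-1)^2/8$ and $\pi n^2(n^2-1)/16$. After
an integration by parts the projections of the fermion factor on them
become
\[
\int_0^\pi d\theta\sin^4\theta\,C\,[2L_{\rm I}+\partial_c(cU)],\qquad
\int_0^\pi d\theta\sin^4\theta\,C\,[\partial_cT-cL_{\rm II}],
\]
which contain just the combinations in \eq{curl}.

Put $\nu'=q(1/v-v)/2$ with $0<v<1$. The coefficient of $C$ in
$1/(\nu'+iqc)$ is
$(2/q)(-i)^{n-2}[v^{n-1}/(n-1)+v^{n+1}/(n+1)]$, and the $\nu'$
derivative of the last bracket is $-2v^n/q$. Hence
\begin{equation}\label{waves}
I=\int_0^\infty\frac{dq}q\sum_{n\ge2}w_n\,\phi_n(q)\,\phi_n(\rho q),
\end{equation}
where, with $F_n=\int d\nu'v^nF$ and
$\chi_n=q^{-1}\int d\nu'v^n{\cal G}$,
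\begin{align*}
w_n&=2(1-n^{-2}),&\phi_n&=F_n&&(n\text{ odd}),\\
w_n&=1,&\phi_n&=\frac{n+1}{2(n-1)}F_{n-1}-\frac{n-1}{2(n+1)}F_{n+1}+\chi_n
&&(n\text{ even}).
\end{align*}
In \eq{waves} the electron moment $F_n$ multiplies the muon combination
\begin{equation}\label{W}
W_n=w_n\phi_n+\frac{n+2}{2n}\phi_{n+1}-\frac{n-2}{2n}\phi_{n-1},
\qquad n=1,3,\dots,\quad w_1=\phi_0=0 .
\end{equation}

We denote Mellin transforms by a hat,
$\hat F_n(p)=\int_0^\infty dq\,q^{p-1}F_n(q)$. In the variables $z=qv$,
$w=q/v$,
\[
s=(1-z)(1+w),\quad (z+w)\Lambda=\ln\frac{1+w}{1-z},\quad
(z+w)Y=z\ln(1+w)+w\ln(1-z),
\]
and $dq\,d\nu'q^{p-1}v^n=\frac14(z+w)z^{a-1}w^{-b-1}dz\,dw$, where
$a=(n+p)/2$, $b=(n-p)/2$. Every term of \eq{FG} except the one with $h$
then follows from two integrals over the region $d<0$,
\begin{align*}
\int dz\,dw\,z^{a-1}w^{-b-1}(-d)^{\epsilon-1}(1-z)^\lambda
&={\cal B}(\epsilon,b+1-\epsilon)\,{\cal B}(p-1+\epsilon,b+1+\lambda),\\
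\int dz\,dw\,z^{a-1}w^{-b-1}(-d)^{\epsilon-1}(1+w)^\lambda
&={\cal B}(\epsilon,a)\,{\cal B}(p-1+\epsilon,b+1-\epsilon-\lambda).
\end{align*}
Here ${\cal B}$ is the Euler beta function, and separate terms are
continued analytically in $n$ and $p$. Let $N_j=n^2-j^2$,
$G=\Gamma(p)\Gamma(b)/\Gamma(a+1)$, and
\begin{gather*}
\Delta=\psi(a)-\psi(b+1),\qquad\Theta=\psi'(a)+\psi'(b+1),\\
\Omega=\psi(a)+\psi(b+1)-\psi(1)-\psi(p-1).
\end{gather*}
In units of $G/2$ the transforms of the moments of the elementary
densities are
\begin{gather*}
\delta(d)\to\frac n2,\qquad B\delta(d)\to\frac{N_p\Delta}{4(p-1)},\qquad
\Lambda\to\Delta+\frac{2n}{N_p},\qquad\frac Yt\to-\frac{p\Delta}{2(p-1)},\\
1\to\frac{2np}{N_{p+2}},\qquad\frac1s\to\frac{2np}{N_p},\qquad
\frac{1-\nu}{s^2}\to\frac{2np(n^2+p^2-2)}{N_pN_{p+2}},\\
\Pf\frac1d\to\frac n2\Bigl(\Omega-\frac1{p-1}-\frac{4p}{N_p}\Bigr),\qquad
\Lambda\Pf\frac1d\to-\frac{N_p(\Theta-2\Omega\Delta)}{8(p-1)} .
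\end{gather*}
Factors $t=q^2$ and $\nu=q(v-1/v)/2$ only shift $p$ and $n$. Adding the
terms of \eq{FG}, we find
\begin{equation}\label{mellin}
\hat F_n=\frac G2\,\Phi-4h_n(p),\qquad
\hat\chi_n=\frac{\Gamma(p-1)\Gamma(b+\frac12)}{2\,\Gamma(a+\frac12)}\,\Xi,
\end{equation}
\begin{align}
\Phi={}&\Bigl(\frac{N_1}{p-1}+p-1\Bigr)(\Theta-2\Omega\Delta)
+\Bigl[p+8+\frac{7n^2+4}{2(p-1)}+\frac{16p^2}{N_p}\Bigr]\Delta
+4n\Bigl(1-\frac{4p}{N_p}\Bigr)\Omega\nonumber\\
&+n\Bigl[-2-\frac4{p-1}+\frac1{N_p}\Bigl(2p+36+\frac{16}{p-1}\Bigr)
+\frac{96p^2}{N_p^2}\Bigr],\label{Phi}\\
\Xi={}&\Bigl[p-5+\frac{p(p-7)(p+2)}{N_{p+1}}\Bigr]
\bigl[\psi(a+\tfrac12)-\psi(b+\tfrac12)\bigr]\nonumber\\
&+np\Bigl[\frac{p-2}{N_{p-1}}+\frac{10-p}{N_{p+1}}
+\frac{8(p-1)(p+2)}{N_{p+1}^2}\Bigr].\label{Xi}
\end{align}
From now on $x$ is defined by $q=2\sinh x$, so that $v=e^{-x}$ at
$d=0$. The remaining term is
\begin{gather}
h_n(p)=\int_0^\infty dq\,q^{p-1}\Bigl(1+\frac t2\Bigr)h\,e^{-nx},\nonumber\\
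{\cal H}\equiv h\sinh2x=\int_0^x2y(\coth y+2\tanh y)\,dy .\label{hn}
\end{gather}
The second formula follows from the substitution $2u-1=\tanh y/\tanh x$
in $h$.

We now separate the infrared divergence. Let $\phi_n^0$ be the skeleton
waves, for which $\hat F_n=nG/4$ and $\chi_n=0$. Put
$\tilde\phi_n=\phi_n-2\phi_n^0$. Since $\Phi=5n$ at $p=0$, the
transform of $\tilde\phi_n$ is regular for $|{\rm Re}\,p|<1$. We write
\[
\phi_n(q)\phi_n(\rho q)=\phi_n(q)\tilde\phi_n(\rho q)
+2\tilde\phi_n(q)\phi_n^0(\rho q)+4\phi_n^0(q)\phi_n^0(\rho q)
\]
and apply the Mellin--Parseval formula to the first term on
${\rm Re}\,p=1/2$ and to the second on ${\rm Re}\,p=-1/2$. Moving the
second contour to ${\rm Re}\,p=1/2$ produces a constant, which is the
nonrecoil term $I_0$.

At large $n$, \eq{mellin} gives
$\hat\phi_n=2\hat\phi_n^0+O(n^{-p-2}\ln n)$ with
$\hat\phi_n^0=O(n^{-p})$ for odd $n$. For even $n$ both transforms are
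$O(n^{-p-1})$. So for every $p$ the first two terms give a series that
converges like $\sum n^{-2}\ln n$. The transforms also fall
exponentially with $|{\rm Im}\,p|$; for $h_n$ this is seen by rotating
the ray of integration within ${\rm Re}\,q>0$. We may therefore shift
the contour and take residues term by term.

The divergence resides in the third term. By \eq{skel} its finite part
is $-\frac34\rho L/(1-\rho^2)$, the inverse Mellin transform of
$-3\pi^2/[16\cos^2(\pi p/2)]$. Its contribution to
$\hat F_n(p)\hat W_n(-p)$ is
\[
-\frac\pi{4p\sin\pi p}\Bigl[\frac{10n^2}{N_p}
-\frac{n(n+2)}{(n-p)(n+2-p)}-\frac{n(n-2)}{(n+p)(n-2+p)}\Bigr].
\]
Subtract the limit $8$ from the bracket and sum over odd $n$ with
$\sum1/N_p=(\pi/4p)\tan(\pi p/2)$. The result is again
$-3\pi^2/[16\cos^2(\pi p/2)]$. Thus dropping the divergence is the same
as subtracting this limit, and for any mass ratio
\begin{align}
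I(\rho)=I_0+\int_{1/2-i\infty}^{1/2+i\infty}\frac{dp}{2\pi i}\,\rho^p
\sum_{n=1,3,\dots}\Bigl[&\hat F_n(p)\hat W_n(-p)\nonumber\\
&+\hat\chi_{n+1}(p)\hat\phi_{n+1}(-p)+\frac{2\pi}{p\sin\pi p}\Bigr].
\label{exact}
\end{align}

The term $\rho^jI_j$ is minus the residue at $p=j$. The last term in
the bracket amounts to the rule $\sum_{n=1,3,\dots}1=0$, which we apply
separately to the sums with $\Phi$ and with $h_n$. For $h_n$ the rule
is equivalent to analytic continuation in $p$, because
$\sum_{n\,\rm odd}n^{-\epsilon}$ vanishes at $\epsilon=0$. Suppose an
electron transform is regular at $p=j$. Then a term $q^j(u_0+u_1\ln q)$
of the muon wave acts on it as the operator $u_0+u_1(\partial_p-L)$.

\section{Correction of Second Order in the Mass Ratio}

We use the notation
\begin{gather*}
\sigma=\psi\bigl(\tfrac n2\bigr)-\psi(1)+\frac1n,\qquad
\tau=\psi'\bigl(\tfrac n2\bigr)-\frac2{n^2},\\
\eta=\psi\bigl(\tfrac{n+1}2\bigr)-\psi(1),\qquad
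\vartheta=\psi'\bigl(\tfrac{n+1}2\bigr).
\end{gather*}
A superscript $(j)$ denotes the coefficient of $q^j$ at small $q$. The
poles of \eq{mellin} at $p=-2$, with $(1+t/2)h=1+19t/36+\dots$, give
\begin{align*}
F_n^{(2)}&=\frac{n^2}8+\frac43(\ln q-\sigma)-\frac79+\frac4{3N_2},\qquad
\chi_n^{(2)}=-\frac n4-\frac{4n}{3N_3},\\
W_n^{(2)}&=\frac{N_2}4+\frac83(\ln q-\sigma)-\frac{14}9+\frac8{N_2N_4},\\
\phi_n^{(2)}&=-\frac n4-\frac{2n}{3N_3}
+\frac{8n}{3N_1}\Bigl(\ln q-\eta-\frac13+\frac2{N_1}\Bigr)
\qquad(n\text{ even}).
\end{align*}
All electron transforms are regular at $p=2$. There, with primes
denoting $\partial_p$,
\begin{align*}
\Phi={}&2n^2\tau+n-\frac8n+\frac{n(88-64\sigma)}{N_2}+\frac{384n}{N_2^2},\\
\Phi'={}&\sigma\Bigl(8n-4n^2\tau-\frac{16}n-\frac{32n}{N_2}
-\frac{256n}{N_2^2}\Bigr)
+\tau\Bigl(\frac{3n^2}2+16+\frac{64}{N_2}\Bigr)\\
&-3n-\frac{10}n+n\Bigl(\frac{2+32\zeta_2}{N_2}+\frac{736}{N_2^2}
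+\frac{3072}{N_2^3}\Bigr),\\
\Xi={}&n\Bigl(\frac8{N_1}-\frac4{N_3}+\frac{64}{N_3^2}\Bigr),\\
\Xi'={}&-\Bigl(3+\frac{40}{N_3}\Bigr)\vartheta
+n\Bigl(\frac7{N_1}+\frac{16}{N_1^2}+\frac5{N_3}+\frac{88}{N_3^2}
+\frac{768}{N_3^3}\Bigr).
\end{align*}
We split $I_2=I_2^\Phi+I_2^\chi+I_2^h$ according to the electron term
in \eq{mellin}. Including the derivatives of the gamma functions,
\begin{align*}
I_2^\Phi&=\sum_{n\,\rm odd}\frac4{nN_2}\Bigl\{\Bigl[\frac{N_2}4+\frac{10}9
+\frac8{N_2N_4}+\frac83\Bigl(\frac4{N_2}-2\sigma-L\Bigr)\Bigr]\Phi
+\frac83\Phi'\Bigr\},\\
I_2^\chi&=\sum_{n\,\rm even}\frac{2n}{N_1}\Bigl\{\Bigl[-\frac14-\frac2{3N_3}
+\frac8{3N_1}\Bigl(\frac4{N_1}-2\eta-\frac13-L\Bigr)\Bigr]\Xi
+\frac8{3N_1}\Xi'\Bigr\}.
\end{align*}

Partial fractions reduce these series to the sums in Table~\ref{sums}.
The rational sums there follow from the partial fraction expansions of
the tangent and cotangent. Shifts of $n$ reduce the sums with $\sigma$
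and $\eta$ to rational ones and to $\sum\sigma/n^2=0$ and
$\sum\sigma^2/n^2=\pi^4/96$ over odd $n$. These two values follow from
the Fourier series
$\ln(2\sin\varphi)=-(4/\pi)\sum(\sigma/n)\sin n\varphi$ on $(0,\pi)$.
In the remaining sums we write $\tau$ and $\vartheta$ as tails of
$4\sum k^{-2}$ over odd $k$ and interchange the summations. The results
are
\begin{align}
I_2^\Phi&=\pi^2\Bigl[-\frac83(4\ell-1)L+\frac{8\pi^2}3+\frac{128}3\ell^2
-\frac{656}9\ell+\frac{13499}{432}\Bigr],\label{2a}\\
I_2^\chi&=\pi^2\Bigl[-\frac32L+\frac7{108}\Bigr].\label{2b}
\end{align}

\begin{table}
\caption{Sums divided by $\pi^2$. The sums over even $n$ include the
term $n=0$ with weight $1/2$, and there $j=1,3$. The complete summand
of $I_2^\chi$ vanishes at $n=0$.}\label{sums}
\begin{ruledtabular}
\begin{tabular}{llllll}
\multicolumn{4}{c}{odd $n$}&\multicolumn{2}{c}{even $n$}\\ \hline
$1/n^2$&$\frac18$&$\sigma/N_4$&$\frac1{32}$&
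$1/N_j,\ 1/N_j^2,\ 1/N_j^3$&$0,\ \frac1{16j^2},\ -\frac3{64j^4}$\\
$1/N_2,\ 1/N_4$&$0$&$\sigma^2/N_2^2$&$\frac{\pi^2}{384}-\frac5{256}$&
$1/N_1^4$&$\frac5{128}+\frac{\pi^2}{768}$\\
$1/N_2^2$&$\frac1{64}$&$n\tau-2$&$\frac18$&
$\eta/N_1,\ \eta/N_1^2$&$\frac18,\ -\frac1{16}$\\
$1/N_2^3$&$-\frac3{1024}$&$n\tau/N_2$&$\frac\ell2-\frac38$&
$\eta/N_1^3$&$\frac3{64}+\frac{\pi^2}{384}$\\
$1/N_2^4$&$\frac5{8192}+\frac{\pi^2}{12288}$&
$n\tau/N_2^2$&$\frac3{32}-\frac{\pi^2}{192}$&
$\eta/N_3,\ \eta/N_3^2$&$\frac1{24},\ \frac1{216}$\\
$\sigma/N_2,\ \sigma/N_2^2$&$\frac1{16},\ 0$&
$n\tau/N_4$&$\frac\ell2-\frac{17}{48}$&
$n\vartheta/N_1^2$&$\frac18-\frac{\pi^2}{96}$\\
$\sigma/N_2^3$&$\frac{\pi^2}{3072}-\frac1{1024}$&
$n\sigma\tau/N_2$&$\ell-\frac{\ell^2}2-\frac5{16}$&
$n\vartheta/(N_1N_3)$&$-\frac1{96}$
\end{tabular}
\end{ruledtabular}
\end{table}

In $I_2^h$ we sum under the integral. With
${\cal A}=\sqrt{t+4}\,\mathop{\rm artanh}e^{-x}$,
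\[
I_2^h=-4\int_0^\infty dq\Bigl(1+\frac t2\Bigr)h\Bigl[\frac2t-\frac{83}{36}
+\frac83\bigl(\ln(4q)-L-{\cal A}\bigr)+\frac t9
+\frac{t^2}{12}(1-{\cal A})\Bigr],
\]
where analytic continuation removes the power divergences. The terms
without ${\cal A}$ are values and derivatives of
\[
\hat h(p)=\frac{\Gamma(p/2)\Gamma^3(1-p/2)}{2\Gamma(2-p)}
\bigl[\psi(1)+\psi(2-p)-2\psi(1-p/2)\bigr],
\]
which is obtained by integrating over $q$ before $u$. The other terms
contain
\[
J_k=\int_0^\infty dq\,t^kh{\cal A}
=2\int_0^\infty dq\,q^{2k-1}{\cal H}\mathop{\rm artanh}e^{-x}.
\]
For $k\ge1$, integration by parts with \eq{hn} leaves the integrals
\begin{gather*}
\int_0^\infty\frac{x\,dx}{\sinh x}=\frac{\pi^2}4,\qquad
\int_0^\infty dx\,x\tanh x\mathop{\rm artanh}e^{-x}=\frac{\pi^2\ell}8,\\
\int_0^\infty dx\,t^j\mathop{\rm artanh}e^{-x}
=(-1)^j\binom{2j}j\frac{\pi^2}8,
\end{gather*}
and gives
\[
J_1=\pi^2\bigl(2\ell-\tfrac74\bigr),\qquad
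J_2=\pi^2\bigl(\tfrac{139}{48}-4\ell\bigr),\qquad
J_3=\pi^2\bigl(\tfrac{32}3\ell-\tfrac{661}{90}\bigr).
\]
For $k=0$ we use the dispersion relation for $h$ in $t$. On the cut
$t=-4/\cos^2\varphi$, \eq{hn} gives
${\rm Im}\,{\cal H}=\pi\ln(8\sin^2\varphi/\cos^3\varphi)$. Integrating
over $q$ first, we get
\[
J_0=\pi\int_0^{\pi/2}d\varphi\,\frac{\pi/2-\varphi\sin\varphi}{\cos\varphi}
\ln\frac{8\sin^2\varphi}{\cos^3\varphi}
=\pi^2\Bigl(\frac52\ell^2+\frac{\pi^2}{24}\Bigr).
\]
Therefore
\begin{equation}\label{2c}
I_2^h=\pi^2\Bigl[\frac{32}3(2\ell-1)L-\frac{4\pi^2}3-\frac{176}3\ell^2
+\frac{980}9\ell-\frac{26767}{432}\Bigr].
\end{equation}

\section{Correction of Third Order in the Mass Ratio}

At $p=3$ the lowest electron transforms have poles too. We write
$I_3=I_3^<+I_3^\Phi+I_3^\chi+I_3^h$, where $I_3^<$ contains the
electron moments with $n\le5$. The following constants will appear:
\begin{gather*}
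A={\rm Li}_4\bigl(\tfrac12\bigr)+\frac{\ell^4}{24},\qquad
\kappa=\frac{\pi^2\ell}4-\frac38\zeta_3,\\
\kappa'=2A+\zeta_2\ell^2-\frac7{16}\zeta_4,\qquad
\omega=12\zeta_4-4\kappa' .
\end{gather*}

We first expand $h_n(\pm3+2\delta)$ in $\delta$. Put $\xi=e^{-2x}$ and
\[
e_k=\int_0^\infty dx\,{\cal H}q^{2\delta}\xi^k,\qquad
r_k=\int_0^\infty dx\,{\cal H}q^{2\delta}\Bigl(\frac\xi{1-\xi}\Bigr)^k .
\]
Then $h_{2k+1}(3+2\delta)=e_{k-1}-e_k+e_{k+1}-e_{k+2}$, and at
$p=-3+2\delta$
\[
h_1=r_2+3r_3+4r_4+2r_5,\quad h_3=r_3+2r_4+2r_5,\quad
h_5=r_1-r_2+r_3+2r_5-e_1 .
\]
Integration by parts gives the recurrences
\begin{align*}
(k-\delta)e_k-(k+1+\delta)e_{k+1}
&=\tfrac12\int_0^\infty dx\,{\cal H}'q^{2\delta}\xi^k(1-\xi),\\
(k-\delta)r_k+(k-2\delta)r_{k+1}
&=\tfrac12\int_0^\infty dx\,{\cal H}'q^{2\delta}\xi^k(1-\xi)^{-k}.
\end{align*}
The right-hand sides reduce to derivatives of beta functions and one
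more integral, whose coefficients are standard \cite{devoto}:
\[
\int_0^\infty dx\,\frac{2x\,q^{2\delta}\xi}{1+\xi}
=\frac{\zeta_2}4+\Bigl(\kappa-\frac{\zeta_3}2\Bigr)\delta
+\kappa'\delta^2+\dots
\]
The initial value $e_0=r_0$ follows from the series
\[
{\cal H}=3x^2-\sum_{k\ge1}[2+4(-1)^k]
\Bigl(\frac xk+\frac1{2k^2}\Bigr)\xi^k .
\]
Through order $\delta$ we find
\begin{align*}
e_0&=-\tfrac3{4\delta^3}+\tfrac12\zeta_3-\tfrac34\zeta_4\delta,\\
e_{-1}&=\tfrac2{\delta^2}-\tfrac1{2\delta}-\tfrac14-\zeta_2
+\bigl(\tfrac14+\tfrac52\zeta_2-\zeta_3-4\kappa\bigr)\delta,\\
e_1&=\zeta_2-\tfrac34+\bigl(\tfrac94-\tfrac52\zeta_2-\zeta_3+4\kappa\bigr)\delta,\\
e_2&=\tfrac5{32}+\bigl(\tfrac{53}{64}-\tfrac78\zeta_2+\tfrac12\zeta_3\bigr)\delta,\\
e_3&=\tfrac13\zeta_2-\tfrac{35}{72}+\bigl(\tfrac{227}{144}-\tfrac{16}9\zeta_2
-\tfrac13\zeta_3+\tfrac43\kappa\bigr)\delta,\\
e_4&=\tfrac{77}{2304}+\bigl(\tfrac{26519}{27648}-\tfrac{77}{96}\zeta_2
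+\tfrac14\zeta_3\bigr)\delta,\\
r_1&=\kappa+\kappa'\delta,\qquad
r_2=\tfrac1{4\delta}+1-\kappa+\bigl(3-\tfrac12\zeta_3-\kappa'\bigr)\delta,\\
r_3&=-\tfrac3{8\delta}-\tfrac{25}{16}+\tfrac3{16}\zeta_2+\kappa
+\bigl(-\tfrac{19}4+\tfrac3{16}\zeta_2+\tfrac58\zeta_3+\tfrac14\kappa
+\kappa'\bigr)\delta,\\
r_4&=\tfrac{73}{144\delta}+\tfrac{455}{216}-\tfrac38\zeta_2-\kappa
+\bigl(\tfrac{229}{36}-\tfrac38\zeta_2-\tfrac23\zeta_3-\tfrac12\kappa
-\kappa'\bigr)\delta,\\
r_5&=-\tfrac{185}{288\delta}-\tfrac{9173}{3456}+\tfrac{69}{128}\zeta_2+\kappa
+\bigl(-\tfrac{3053}{384}+\tfrac{141}{256}\zeta_2+\tfrac{131}{192}\zeta_3
+\tfrac{23}{32}\kappa+\kappa'\bigr)\delta .
\end{align*}
Together with the expansions of eqs.~(\ref{Phi}) and (\ref{Xi}) this
gives Table~\ref{laurent}. The triple poles of $G\Phi/2$ and $4h_n$
cancel.

\begin{table}
\caption{Laurent coefficients of the lowest transforms.}\label{laurent}
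\begin{ruledtabular}
\begin{tabular}{lcccc}
&$\delta^{-2}$&$\delta^{-1}$&$\delta^0$&$\delta^1$\\ \hline
\multicolumn{5}{c}{$p=3+2\delta$}\\
$\hat F_1$&$\frac{13}8$&$-\frac{13}{16}$&$-\frac{53}{32}$&
$\frac{127}{64}-\frac{13}2\zeta_2+\frac{11}4\zeta_3$\\
$\hat F_3$&$-\frac{17}{12}$&$\frac{115}{144}$&$-\frac{251}{48}+\frac{25}4\zeta_2$&
$\frac{56969}{5184}-\frac{175}{18}\zeta_2-\frac{17}2\zeta_3+\frac{64}3\kappa$\\
$\hat F_5$&$0$&$0$&$\frac{205}{36}-\frac{25}6\zeta_2$&
$-\frac{54617}{6912}+\frac{1913}{144}\zeta_2+\frac{25}3\zeta_3-\frac{64}3\kappa$\\
$\hat\chi_2$&$\frac{15}{16}$&$-\frac23$&$\frac{73}{576}+\frac38\zeta_2$&
$\frac{257}{192}-\frac76\zeta_2-\frac{15}8\zeta_3$\\
$\hat\chi_4$&$\frac5{16}$&$\frac{65}{96}$&$-\frac{1555}{2304}+\frac54\zeta_2$&
$\frac{4705}{6912}+\frac{127}{96}\zeta_2-\frac58\zeta_3$\\ \hline
\multicolumn{5}{c}{$p=-3+2\delta$}\\
$\hat F_1$&$0$&$-\frac{11}{192}$&$-\frac{199}{576}-\frac9{16}\zeta_2$&
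$-\frac{9845}{6912}-\frac{45}{32}\zeta_2+\frac38\zeta_3-\frac34\kappa$\\
$\hat F_3$&$\frac{41}{96}$&$\frac{217}{192}$&
$\frac{10157}{3456}-\frac{23}{48}\zeta_2-4\kappa$&
$\frac{46421}{6912}-\frac{401}{144}\zeta_2-\frac{71}{48}\zeta_3
-\frac{11}4\kappa+\omega$\\
$\hat F_5$&$\frac56$&$\frac{275}{128}$&
$\frac{192215}{13824}+\frac{35}{24}\zeta_2-20\kappa$&
$\frac{1426451}{55296}-\frac{13919}{576}\zeta_2-\frac{295}{24}\zeta_3
+\frac{37}4\kappa+5\omega$\\
$\hat\chi_2$&$\frac1{64}$&$\frac7{96}$&$\frac{583}{2304}-\frac18\zeta_2$&
$\frac{4535}{6912}-\frac{15}{64}\zeta_2-\frac1{32}\zeta_3$\\
$\hat\chi_4$&$\frac{15}{64}$&$\frac{445}{768}$&
$\frac{2915}{1024}-\frac{27}{32}\zeta_2$&
$\frac{529225}{110592}-\frac{211}{384}\zeta_2-\frac{15}{32}\zeta_3$
\end{tabular}
\end{ruledtabular}
\end{table}

For the higher muon waves only the poles at $p=-3$ are needed:
\begin{align*}
F_n^{(3)}&=n\Bigl[-\frac{n^2}{48}+\frac{17}{36}-\frac23(\ln q-\eta)
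-\frac4{3N_1}-\frac7{12N_3}\Bigr],&&n=5,7,\dots,\\
\chi_n^{(3)}&=\frac{n^2}{16}+\frac{25}{48}+\frac1{4N_2}+\frac{15}{2N_4},
&&n=6,8,\dots,\\
\phi_n^{(3)}&=\frac{n^2}{12}+\frac{11}{36}-\frac23(\ln q-\sigma)
-\frac{32}{9N_2}+\frac{50}{9N_4},&&n=6,8,\dots,\\W_n^{(3)}&=n\Bigl[-\frac{n^2}{24}+\frac{95}{72}-\frac43\ln q+Q_n\Bigr],
&&n=7,9,\dots,
\end{align*}
where $Q_n=\frac43\eta-\frac{10}{3N_1}+\frac5{12N_3}-\frac5{12N_5}$.
Table~\ref{laurent} and $\phi_6^{(3)}$ determine the contribution of
the lowest moments:
\begin{align}
I_3^<={}&-2\mathop{\rm Res}_{\delta=0}\,e^{-2L\delta}
\Bigl[\sum_{n=1,3,5}\hat F_n(p)\hat W_n(-p)
+\sum_{n=2,4}\hat\chi_n(p)\hat\phi_n(-p)\Bigr]_{p=3+2\delta}\nonumber\\
={}&-\frac{1207}{288}L^3-\frac{16927}{768}L^2
+\Bigl(\frac{122}3\kappa-\frac76\zeta_2-\frac{295795}{6912}\Bigr)L\nonumber\\
&-\frac{61}{12}\omega+\frac{877}{18}\kappa+\frac{61}{48}\zeta_3
-\frac{2755}{72}\zeta_2-\frac{4001555}{110592}.\label{3a}
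\end{align}

The higher electron transforms are regular at $p=3$, where
\begin{align*}
\Phi={}&(N_1+4)\vartheta-32n\eta\Bigl(\frac1{N_1}+\frac3{N_3}\Bigr)
+n\Bigl(3-\frac{17}{N_1}+\frac{96}{N_1^2}+\frac{194}{N_3}
+\frac{864}{N_3^2}\Bigr),\\
\Phi'={}&2n\eta\Bigl(2-\frac{16}{N_1}-\frac{32}{N_1^2}-\frac{16}{N_3}
-\frac{288}{N_3^2}\Bigr)-2(N_1+4)\eta\vartheta\\
&+16\zeta_2n\Bigl(\frac1{N_1}+\frac3{N_3}\Bigr)
+\vartheta\Bigl(\frac{9N_1+95}4+\frac{16}{N_1}+\frac{144}{N_3}\Bigr)\\
&+n\Bigl(-\frac92-\frac{47}{2N_1}+\frac{158}{N_1^2}+\frac{384}{N_1^3}
-\frac2{N_3}+\frac{1740}{N_3^2}+\frac{10368}{N_3^3}\Bigr),\\
\Xi={}&\frac7{2n}+n\Bigl(\frac{15}{N_2}-\frac{13}{2N_4}+\frac{240}{N_4^2}\Bigr),\\
\Xi'={}&-\Bigl(2+\frac{60}{N_4}\Bigr)\tau+\frac3{8n}
+n\Bigl(\frac7{N_2}+\frac{60}{N_2^2}+\frac{53}{8N_4}+\frac{196}{N_4^2}
+\frac{3840}{N_4^3}\Bigr).
\end{align*}
The polygamma functions now have integer arguments. Partial fractions
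and shifts of the index reduce the series to zeta values and the Euler
sums of harmonic numbers
\[
\sum\frac{H_k}{k^2}=2\zeta_3,\quad\sum\frac{H_k}{k^3}=\frac54\zeta_4,\quad
\sum\frac{H_k^2}{k^2}=\frac{17}4\zeta_4,\quad
\sum\frac{H_k^{(2)}}{k^2}=\frac74\zeta_4 .
\]
The subtraction rule reads $\sum_{n=7,9,\dots}1=-3$. We obtain
\begin{align}
I_3^\Phi={}&\sum_{n=7,9,\dots}\frac{16n}{N_1N_3}\Bigl\{\Bigl[\frac{4L+8\eta}3
-\frac{N_1}{24}-\frac{13}{18}-\frac6{N_1}-\frac{91}{12N_3}
-\frac5{12N_5}\Bigr]\Phi-\frac43\Phi'\Bigr\}\nonumber\\
={}&\Bigl(-16\zeta_3+\frac{83}9\zeta_2+\frac{5519}{432}\Bigr)L
-\frac{304}3\zeta_4+\frac{967}{48}\zeta_3+\frac{27133}{576}\zeta_2
+\frac{32190997}{497664},\label{3b}\\
I_3^\chi={}&\sum_{n=6,8,\dots}\frac4{nN_2}\Bigl\{\Bigl[\frac{2L+4\sigma}3
+\frac{N_2}{12}-\frac1{36}-\frac{56}{9N_2}+\frac{50}{9N_4}\Bigr]\Xi
-\frac23\Xi'\Bigr\}\nonumber\\
={}&\Bigl(\frac{13}{12}\zeta_2-\frac{5845}{3456}\Bigr)L+\frac{13}4\zeta_3
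+\frac{7541}{6912}\zeta_2-\frac{2434651}{497664}.\label{3c}
\end{align}

The last contribution is
\[
I_3^h=-4\sum_{n=7,9,\dots}n\Bigl[-\frac{n^2}{24}+\frac{95}{72}
+\frac43(L-\partial_p)+Q_n\Bigr]h_n(p)\Big|_{p=3}.
\]
The terms polynomial in $n$ are summed under the integral. At
$p=3+2\delta$,
\begin{align*}
\sum nh_n&=4r_1-4e_1+3e_2-2e_3+5e_4,\\
\sum n^3h_n&=100r_1+144r_2+96r_3-100e_1+99e_2-98e_3+125e_4 .
\end{align*}
In $\sum nQ_nh_n$ we set $\delta=0$ and collect the coefficient of each
$e_k$. For $k=1,2,3,4$ it equals $0$, $\frac{2387}{144}$,
$\frac{4049}{504}$, and $\frac{128}5-\frac{1229}{2688}$. For $k\ge5$ it
is
\[
\frac83\Bigl(2H_k-\frac1k+2\Bigr)-\frac{37}{12(k^2-1)}+\frac{25}{6(k^2-4)}
-\frac5{4(k^2-9)}+\frac5{6(k^2-16)} .
\]
The sums $\sum_{k\ge1}e_k=\kappa$ and
$\sum_{k\ge1}e_k(2H_k-1/k)=\frac{81}{16}\zeta_4-6A$ are integrals of the
type met above. The sums $\Sigma_j=\sum_{k\ge1,\,k\ne j}e_k/(k^2-j^2)$
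follow from
\[
2ke_k=\frac3{2k^2}+\sum_{i>k}\frac{1+2(-1)^{i-k}}{i^2}
\]
by shifts of the index:
\begin{align*}
\Sigma_1&=-2\kappa+\tfrac32\zeta_3+\tfrac32\zeta_2-\tfrac{27}{16},&
\Sigma_2&=-\tfrac9{32}\zeta_2+\tfrac{93}{512},\\
\Sigma_3&=-\tfrac29\kappa+\tfrac16\zeta_3+\tfrac5{36}\zeta_2-\tfrac{41}{144},&
\Sigma_4&=-\tfrac{17}{256}\zeta_2+\tfrac{4645}{147456}.
\end{align*}
Collecting the terms,
\begin{align}
I_3^h={}&\Bigl(-\frac{64}3\kappa+\frac{224}9\zeta_2-\frac{3539}{144}\Bigr)L
-\frac{176}3\zeta_4+\frac{256}3A+\frac{32}3\zeta_2\ell^2\nonumber\\
&-\frac{328}3\kappa+\frac{352}9\zeta_3+\frac{288965}{3456}\zeta_2
-\frac{8562349}{110592}.\label{3d}
\end{align}

\section{Summary}

Adding eqs.~(\ref{2a}), (\ref{2b}), and (\ref{2c}), we obtain the
correction of second order in the mass ratio,
\begin{align}
\Delta E^{(2)}={}&\Bigl[\Bigl(\frac{32}3\ln2-\frac{19}2\Bigr)\ln\frac Mm
+\frac{4\pi^2}3-16\ln^22+36\ln2-\frac{1655}{54}\Bigr]\nonumber\\
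&\times\frac{\alpha(Z^2\alpha)(Z\alpha)}\pi\Bigl(\frac mM\Bigr)^2
\widetilde E_F .\label{res2}
\end{align}
The sum of eqs.~(\ref{3a})--(\ref{3d}) gives the correction of third
order,
\begin{align}
\Delta E^{(3)}={}&\Bigl[-\frac{1207}{288}\ln^3\frac Mm
-\frac{16927}{768}\ln^2\frac Mm\nonumber\\
&+\Bigl(\frac{29\pi^2}6\ln2-\frac{93}4\zeta(3)+\frac{1225\pi^2}{216}
-\frac{389053}{6912}\Bigr)\ln\frac Mm\nonumber\\
&+126\,{\rm Li}_4\Bigl(\frac12\Bigr)+\frac{21}4\ln^42+\frac{31\pi^2}6\ln^22
-\frac{2207\pi^4}{864}-\frac{1091\pi^2}{72}\ln2\nonumber\\
&+\frac{12457}{144}\zeta(3)+\frac{71843\pi^2}{4608}
-\frac{4463537}{82944}\Bigr]
\frac{\alpha(Z^2\alpha)(Z\alpha)}{\pi^3}\Bigl(\frac mM\Bigr)^3
\widetilde E_F .\label{res3}
\end{align}
The absence of logarithms in \eq{first} is thus special to the first
order. The next singularity of \eq{exact} is a pole at $p=4$, at most
double, so the remainder of $I(\rho)$ is $O(\rho^4L)$.

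Known results test the calculation. If one fermion factor is replaced
by the skeleton factor, the same sums give the two-loop corrections in
units of $4\alpha(Z\alpha)\widetilde E_F/\pi^2$, with
$\alpha\to Z^2\alpha$ for the muon line. A skeleton muon line has
$W_n^{(2)}=N_1/8$ and $W_n^{(3)}=-nN_2/48$, and for even $n$,
$\phi_n^{(2)}=0$ and $\phi_n^{(3)}=n^2/96$. With it we reproduce all
three recoil terms of \eq{twoloop}. In particular we find the constant
$3/2$ of \cite{bcm} in the second order term, and not the $3/4$ of
\cite{egs98}. A skeleton electron line gives $I_2=-17\pi^2/48$, in
agreement with the muon line result of \cite{egs98}. At $p=1$ the terms
with the muon anomalous magnetic moment reproduce the corrected
coefficient $37\pi^2/24$ in \eq{first}. These comparisons do not test
$\Phi'$ and $\Xi'$ at $p=2,3$, the last column of Table~\ref{laurent},
or its lower half.

For muonium $I_1=34.02$, $I_2=-113.04$, and $I_3=-1293.6$. The first
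order correction is $9.18$~Hz, and the new terms are
\begin{equation}
\Delta E^{(2)}=-0.148~{\rm Hz},\qquad\Delta E^{(3)}=-0.008~{\rm Hz}.
\end{equation}
They reduce the recoil contribution of these diagrams by $1.7\%$, to
$9.03$~Hz. Although their coefficients are large, they lie well below
the $10$~Hz accuracy expected of the current measurement (see
\cite{adkins}). Further terms can be extracted from \eq{exact} in the
same way. We have not summed the expansion in closed form, and the
positronium value $I(1)$ is still known only numerically \cite{es15}.

\begin{thebibliography}{99}
\bibitem{review} M. I. Eides, H. Grotch, and V. A. Shelyuto, Phys. Rep.
{\bf 342}, 63 (2001).
\bibitem{skel} R. Arnowitt, Phys. Rev. {\bf 92}, 1002 (1953); T. Fulton
and P. C. Martin, Phys. Rev. {\bf 95}, 811 (1954); W. A. Newcomb and
E. E. Salpeter, Phys. Rev. {\bf 97}, 1146 (1955).
\bibitem{bcm} I. Blokland, A. Czarnecki, and K. Melnikov, Phys. Rev. D
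{\bf 65}, 073015 (2002), hep-ph/0112267, eq.~(15), and references
therein.
\bibitem{egs98} M. I. Eides, H. Grotch, and V. A. Shelyuto, Phys. Rev. D
{\bf 58}, 013008 (1998), hep-ph/9801384.
\bibitem{egs04} M. I. Eides, H. Grotch, and V. A. Shelyuto, Phys. Rev. D
{\bf 70}, 073005 (2004), hep-ph/0407288; {\bf 88}, 119901(E) (2013).
\bibitem{es15} M. I. Eides and V. A. Shelyuto, Phys. Rev. D {\bf 92},
013010 (2015), arXiv:1506.00175.
\bibitem{adkins} G. S. Adkins, A. Kovats-Bernat, E. Mitchell, and
A. V. Turan, arXiv:2611.25154 (2026).
\bibitem{iddings} C. K. Iddings, Phys. Rev. {\bf 138}, B446 (1965);
S. D. Drell and J. D. Sullivan, Phys. Rev. {\bf 154}, 1477 (1967).
\bibitem{nachtmann} O. Nachtmann, Nucl. Phys. B {\bf 63}, 237 (1973);
S. Wandzura, Nucl. Phys. B {\bf 122}, 412 (1977).
\bibitem{friot} S. Friot, D. Greynat, and E. de Rafael, Phys. Lett. B
{\bf 628}, 73 (2005).
\bibitem{sf} W.-y. Tsai, L. L. DeRaad, and K. A. Milton, Phys. Rev. D
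{\bf 11}, 3537 (1975); G. Altarelli, B. Lampe, P. Nason, and
G. Ridolfi, Phys. Lett. B {\bf 334}, 187 (1994); O. V. Teryaev and
O. L. Veretin, hep-ph/9602362.
\bibitem{devoto} A. Devoto and D. W. Duke, Riv. Nuovo Cimento {\bf 7},
No.~6, 1 (1984).
\end{thebibliography}

\end{document}
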